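\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf 1}
\newcommand{\As}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Faber--Krahn theorem for distance graphs\\ on Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d\ge2$, and join the points of $\R^d$ by edges whose nonnegative weights depend only on their length. We prove that if no edge is longer than $b$, then for every volume at least $C_db^d$ the ball is the unique measurable set of that volume with the largest spectral radius, that is, with the smallest first Dirichlet eigenvalue. The constant $C_d$ depends only on the dimension. The weights need not decrease with the distance, and they may be singular, as in the unit distance graph. Rearrangement inequalities therefore do not apply, and the statement fails for small volumes. We also treat weights of unbounded range. For $d\ge3$, large balls are optimal whenever the second moment is finite, and no weaker moment condition suffices. In the plane no rate of decay suffices, but a finite second moment together with a regular tail does. The proof calibrates the ball by a foliation consisting of discontinuous sub- and supersolutions.
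\end{abstract}

\section{Introduction}

Let $d\ge2$, and let $\sigma_s$ be the uniform probability measure on the sphere of radius $s$ in $\R^d$. A \emph{weight} is a nonzero finite Borel measure $\omega$ on $(0,\infty)$. The \emph{weighted distance graph} $G(\R^d,\omega)$ is described by its adjacency operator
\[
A_\omega u=\int_0^\infty\sigma_s*u\ d\omega(s).
\]
For $\omega=\delta_1$ this is the unit distance graph, and $A_\omega$ is the transition operator of Pearson's random flight. The \emph{spectral radius} of a measurable set $\Omega$ is
\[
\rho(\Omega)=\sup\{\ip{u}{A_\omega u}:\ u\in L^2(\R^d),\ \|u\|=1,\ u=0\text{ outside }\Omega\},
\]
and $\Omega$ is \emph{extremal} if no set of the same measure has a larger spectral radius. We write $B_R$ for the open ball of radius $R$ about the origin and $V=\int s^2\,d\omega(s)$ for the second moment. The \emph{asymmetry} of a set with $|\Omega|=|B_R|$ is $\As(\Omega)=\inf_x|\Omega\triangle(x+B_R)|/|\Omega|$.

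The first Dirichlet eigenvalue of $\Omega$ in $G(\R^d,\omega)$ is the total mass of $\omega$ minus $\rho(\Omega)$, so finding the extremal sets is the \emph{Faber--Krahn problem} for this graph. If $A_\omega$ is convolution with a radially nonincreasing function, then balls of all sizes are extremal by the Riesz rearrangement inequality~\cite{LL}; see Benguria, Pereira and S\'aez~\cite{BPS}, and~\cite{BM,BMo} for L\'evy processes. To our knowledge, all earlier Faber--Krahn theorems for such operators rely on this monotonicity. Without it the ball can lose. In the unit distance graph $\rho(B_{1/2})=0$, whereas two balls of half that volume, with centers one unit apart, have positive spectral radius.

Recently O~\cite{O} showed that on the integers monotonicity becomes irrelevant for large sets. For every weight on a finite set of distances with greatest common divisor $1$, the interval is the unique extremal set of its size once the size exceeds a threshold that depends on the weight. That proof uses the fact that a subset of $\Z$ has only two ends. In higher dimensions, the extremal sets of the lattice $\Z^d$ are known to be approximately round~\cite{SR,CKLM}. Here we solve the problem exactly for large sets in Euclidean space, in every dimension $d\ge2$, with a threshold that depends on the weight only through its range.

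\begin{thm}\label{thm:main}
For every $d\ge2$ there are constants $R_d,c_d>0$ with the following property. Let $\omega$ be any weight concentrated on $(0,b]$, and let $R\ge R_db$. Then every measurable $\Omega\subseteq\R^d$ with $|\Omega|=|B_R|$ satisfies
\begin{equation}\label{eq:main}
\rho(B_R)-\rho(\Omega)\ \ge\ c_d\,\frac{V}{R^2}\,\As(\Omega)^2.
\end{equation}
In particular $B_R$ is extremal, and it is the only extremal set of its volume up to translations and null sets.
\end{thm}

The example above shows that $R_d>1/2$, so the order $b^d$ of the threshold is best possible. No such uniform threshold exists on $\Z$, as one sees by taking the distances $1$ and $2$ and letting the weight of the distance $1$ tend to zero. The next two theorems describe what happens when the range is unbounded. The plane turns out to behave differently from all higher dimensions.

\begin{thm}\label{thm:var}
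Let $\omega$ be a weight with $V<\infty$. If $d=2$, assume also that outside a bounded set the measure $\int\sigma_s\,d\omega(s)$ has a $C^1$ density whose gradient is $o(|z|^{-5})$ as $|z|\to\infty$. Then there is $R_0(\omega)$ such that \eqref{eq:main} holds for all $R\ge R_0(\omega)$.
\end{thm}

\begin{thm}\label{thm:fail}
Let $\varphi\colon(0,\infty)\to(0,\infty)$ be continuous. In each of the following cases there is a weight $\omega$ with the stated property, and there are radii $R_n\to\infty$, such that no $B_{R_n}$ is extremal.
\begin{enumerate}
\item $d\ge2$, $\varphi(s)=o(s^2)$ as $s\to\infty$, and $\int\varphi\,d\omega<\infty$.
\item $d=2$, $\varphi$ is nonincreasing, $\omega$ has a smooth density, and $\omega([s,\infty))\le\varphi(s)$ for all $s$.
\end{enumerate}
\end{thm}

Here is the reason why large balls win. On large scales the Laplacian of the graph is close to the usual one, so the classical Faber--Krahn inequality forces nearly extremal sets to be nearly balls. The limit does not see holes, detached layers or ripples on the scale of one step, and these are what an exact theorem must exclude. The Perron function $U$ of the ball drops from a positive value $\tau$ to zero at the boundary. We charge the price $\rho\tau^2$ per unit of volume, which produces a nonlocal version of the Alt--Caffarelli functional~\cite{AC}. By sliding and slightly deforming the radial profile of $U$ we obtain a foliation by supersolutions above $U$ and subsolutions below $U$. Near the boundary, this foliation bounds the excess energy of an arbitrary competitor from below by a sum of nonnegative terms, the main one being the weight of the edges that the competitor orders differently from the leaves (Proposition~\ref{prop:cal}). That term controls the competitor, however rough it is, well enough to reduce the problem to the second variation of the classical eigenvalue at the ball.

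Several ingredients come from earlier work. Calibration by a field of sub- and supersolutions goes back to Weierstrass, and it was developed for nonlocal functionals by Cabr\'e~\cite{Cabre} and by Cabr\'e, Erneta and Felipe-Navarro~\cite{CEF}. Proposition~\ref{prop:cal} is a version for leaves with a jump. The price of volume and the comparison of translated profiles were suggested by the Perron transfer and the half-line comparison in~\cite{O}. The second variation at the ball is classical; see~\cite{BDV,DL}. The main new work is to build the foliation, with constants independent of the weight, without any monotonicity or regularity of the kernel. Quadratic stability as in~\eqref{eq:main} was proved for the Laplacian by Brasco, De Philippis and Velichkov~\cite{BDV}, with an effective proof in~\cite{GMR}, and for the fractional Laplacian in~\cite{GNR}. In those settings the optimality of the ball is known beforehand, whereas here it is the point at issue.

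The motivation in~\cite{O} is the design of reserves. In integrodifference models a population persists on a habitat $\Omega$ if its growth rate times $\rho(\Omega)$ exceeds $1$~\cite{Lutscher}. Our results say that one round patch is the best planar habitat of a given large area for every isotropic dispersal kernel of bounded range, and also for kernels with Gaussian or exponential tails, even when the kernel peaks at a positive distance.

Section~\ref{sec:tools} normalizes the problem and collects the analytic tools. In Section~\ref{sec:main} we study the Perron function of the ball, construct the calibration, and prove the three theorems. Section~\ref{sec:remarks} discusses consequences and open questions.

\section{Definitions and Tools}\label{sec:tools}

We rescale so that the ball is $B=B_1$, and we split the kernel into a short-range part and a tail.

\begin{defn}
Let $0<h<1/4$. An \emph{$h$-pair} consists of two nonnegative radial functions $j$ and $k$ on $\R^d$ such that $j\in C_c^\infty(B_h)$, $\int|z|^2j=2d$, $k$ is $C^1$ with $k$ and $\nabla k$ bounded, and one of the following holds:
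\begin{enumerate}
\item[(a)] $d\ge3$, $k=0$ on $B_{h/4}$, and $\int k\le h^d$;
\item[(b)] $\int k+\sup k+\sup|\nabla k|\le h$.
\end{enumerate}
\end{defn}

For Theorem~\ref{thm:main} only the case $k=0$ is needed. The constants $c,C>0$ may depend on $d$ and on sets, cutoff functions and parameters that have been fixed, but never on $h$, $j$ or $k$. Likewise the phrase ``for small $h$'' and all limits as $h\to0$ are uniform over $h$-pairs. We write $\hat x=x/|x|$ and $\|\cdot\|$ for the $L^2$ norm. Put
\[
Au=j*u,\qquad Ku=k*u,\qquad W=\int j,\qquad L=W-A,
\]
\[
E(u)=\ip{u}{Lu}=\frac12\iint j(x-y)(u(x)-u(y))^2\,dx\,dy.
\]
Let $\lambda_*$ be the first Dirichlet eigenvalue of $-\Delta$ on $B$, and let $U_*$ be its positive normalized eigenfunction, extended by zero. Write $U_*(x)=H_*(1-|x|)$ and $\gamma=H_*'(0)>0$.

The Fourier symbol of $L$ is $m(\xi)=\int(1-\hat\sigma(|z|\xi))j(z)\,dz$, where $\hat\sigma(\eta)=\int\cos(\eta\cdot z)\,d\sigma_1(z)$. Since $d\ge2$, the usual bounds for Bessel functions give
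\[
|\hat\sigma(\eta)|\le C|\eta|^{-(d-1)/2},\qquad 1-\hat\sigma(\eta)\asymp\min(|\eta|^2,1),\qquad|\nabla\hat\sigma(\eta)|\le C\min(|\eta|,|\eta|^{-1/2}).
\]
Together with Taylor's formula, they imply
\begin{equation}\label{eq:symbol}
c\min(|\xi|^2,h^{-2})\le m(\xi)\le|\xi|^2,\qquad m(\xi)\ge(1-Ch^2|\xi|^2)|\xi|^2.
\end{equation}
In particular $E(u)\le\int|\nabla u|^2$. Also $L\zeta\to-\Delta\zeta$ uniformly as $h\to0$ for every $\zeta\in C_c^\infty$. The frequencies $|\xi|\le c|\{u\ne0\}|^{-1/d}$ carry at most half of $\|u\|^2$, and so
\begin{equation}\label{eq:small}
E(u)\ge c\min\bigl(|\{u\ne0\}|^{-2/d},h^{-2}\bigr)\|u\|^2.
\end{equation}

The first two parts of the next lemma are variants of the compactness theorem of Bourgain, Brezis and Mironescu~\cite{BBM}.

\begin{lem}\label{lem:compact}
Consider a sequence of $h$-pairs with $h\to0$, and a corresponding sequence of functions $u_n$.
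\begin{enumerate}
\item If the $u_n$ are supported in a fixed ball and $\|u_n\|+E(u_n)$ is bounded, then a subsequence converges in $L^2$ to some $u\in H^1(\R^d)$, and $\int|\nabla u|^2\le\liminf E(u_n)$ along it.
\item Let $G$ be a bounded open set, let $\Gamma>0$ be continuous on $G$, and put
\[
E_\Gamma(u)=\frac12\iint_{G\times G}j(x-y)\Gamma(x)\Gamma(y)(u(x)-u(y))^2\,dx\,dy.
\]
If $\|u_n\|_{L^2(G)}+E_\Gamma(u_n)$ is bounded, then a subsequence converges in $L^2_{\rm loc}(G)$ to some $u\in H^1_{\rm loc}(G)$, and $\int_G\Gamma^2|\nabla u|^2\le\liminf E_\Gamma(u_n)$ along it.
\item If $u_n\ge0$, $\|u_n\|=1$, $|\{u_n>0\}|\le|B|$ and $\limsup E(u_n)\le\lambda_*$, then suitable translates of a subsequence converge to $U_*$ in $L^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By~\eqref{eq:symbol} the Fourier transforms have uniformly small tails in $L^2$, which gives compactness. The inequality is Fatou's lemma.

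(2) For $\zeta\in C_c^\infty(G)$ with $0\le\zeta\le\Gamma$, expanding the square gives $E(\zeta u_n)=E_\zeta(u_n)+\ip{\zeta u_n^2}{L\zeta}$. So (1) applies to $\zeta u_n$. A diagonal argument gives the limit $u$, and
\[
\liminf E_\Gamma(u_n)\ge\int|\nabla(\zeta u)|^2+\int\zeta u^2\Delta\zeta=\int\zeta^2|\nabla u|^2.
\]
Now let $\zeta$ increase to $\Gamma$.

(3) Let $\bar u_n$ be the part of $u_n$ with frequencies $|\xi|\le h^{-1/2}$. By~\eqref{eq:symbol}, $\|u_n-\bar u_n\|^2\le Ch$ and $\int|\nabla\bar u_n|^2\le\lambda_*+o(1)$. The open set $G_n=\{\bar u_n>h^{1/4}\}$ has measure at most $|B|+Ch^{1/2}$. The function $v_n=(\bar u_n-h^{1/4})_+$ lies in $H^1_0(G_n)$, and $\|v_n-u_n\|\to0$. Fusco, Maggi and Pratelli~\cite{FMP} proved that the first Dirichlet eigenvalue $\lambda_1(G)$ of $-\Delta$ on an open set of finite measure satisfies
\[
|G|^{2/d}\lambda_1(G)\ge|B|^{2/d}\lambda_*+c\,\As(G)^4.
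\]
Hence $|G_n\triangle B|\to0$ after translations. By the Rellich and Sobolev theorems, a subsequence of $v_n$ converges in $L^2$ to a nonnegative unit vector in $H^1_0(B)$ with Dirichlet integral at most $\lambda_*$. This vector is $U_*$.
\end{proof}

In the rest of this section $\lambda\in[0,\lambda_*]$ and $\rho=W-\lambda$. Since $W\ge2d/h^2$, we have $\rho>0$ for small $h$.

\begin{lem}\label{lem:interior}
Let $G'\Subset G$ be bounded open sets and let $n\ge1$. For small $h$, if $u\in L^2(\R^d)$ and $(L-\lambda)u=f$ in $G$, then $\|u\|_{H^n(G')}\le C(\|u\|_{L^2(G)}+\|f\|_{H^n(G)})$.
\end{lem}

\begin{proof}
The bounds on $\hat\sigma$ give $m(\xi')\asymp m(\xi)$ when $|\xi'|\asymp|\xi|$, and $|\nabla m(\xi)|\le C|\xi|^{-1/2}m(\xi)$ when $|\xi|\ge1$. Therefore
\[
|m(\xi)-m(\xi')|\le C(1+|\xi-\xi'|)^3(1+|\xi|)^{-1/2}(1+m(\xi)).
\]
Indeed, this follows from the mean value theorem if $|\xi|\ge2$ and $|\xi-\xi'|\le|\xi|/2$, and from $m(\xi)\le|\xi|^2$ otherwise. Choose $\chi_0,\dots,\chi_{2n}\in C_c^\infty(G)$ with $\chi_{2n}=1$ on $G'$ and with $\chi_i=1$ near the support of $\chi_{i+1}$. Put $u_i=\chi_iu$. For small $h$,
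\[
(L-\lambda)u_{i+1}=(L\chi_{i+1}-\chi_{i+1}L)u_i+\chi_{i+1}f.
\]
By~\eqref{eq:symbol}, $m-\lambda\ge(1+m)/2$ outside a fixed ball. Take Fourier transforms, divide by $m-\lambda$ outside that ball, and use Young's inequality. This gives $\|u_{i+1}\|_{H^{(i+1)/2}}\le C(\|u_i\|_{H^{i/2}}+\|f\|_{H^n(G)})$, and the claim follows by induction.
\end{proof}

We next describe the action of $L$ on radial functions. For $r\ge1/2$ put $D_r(z)=|re_1+z|-r$, and for a function $\phi$ of one variable put
\[
\LL_r\phi(s)=\int\bigl(\phi(s)-\phi(s-D_r(z))\bigr)j(z)\,dz-\lambda\phi(s).
\]
If $u(x)=\phi(R-|x|)$, then $(L-\lambda)u(x)=\LL_{|x|}\phi(R-|x|)$. Let $p_1(s)=s_+$ and $p_2(s)=s_+^2$. Fix $a_0\le1/(16d)$ so small that $5\lambda_*a_0^2\le1/4$ and $\gamma/2<H_*'<2\gamma$ on $[0,a_0]$. Then, for small $h$,
\begin{equation}\label{eq:p}
\LL_rp_1(s)\le2d,\qquad\LL_rp_2(s)\le-\tfrac12\qquad(r\ge\tfrac12,\ 0\le s\le a_0).
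\end{equation}
To see this, note that $0\le D_r(z)-z_1\le|z|^2$. Hence $0\le\int D_rj\le2d$ and $\int(D_r)_-^2\,j\ge1-Ch$. Now use the inequalities $p_1(s-D)\ge s-D$ and $p_2(s-D)\ge s^2-2sD+D_-^2$, which hold for $s\ge0$.

Let $G_a=\{1-a<|x|\le1\}$. We call $\{1-a-h\le|x|\le1-a\}$ the \emph{rim} of $G_a$.

\begin{lem}\label{lem:max}
Let $h$ be small, $h<a\le a_0$, $G\subseteq G_a$ measurable, $0\le\tilde\jmath(x,y)\le j(x-y)$, and $M,f\ge0$. Let $u$ be bounded, with $\rho u(x)-\int\tilde\jmath(x,y)u(y)\,dy\le f$ for $x\in G$, and with $u\le M$ at the points outside $G$ within distance $h$ of $G$. Then $u\le5M+20a^2f$ on $G$. Moreover, for every bounded $f_1$ the equation $(L-\lambda)u=f_1$ in $G$ has a bounded solution that vanishes outside $G$.
\end{lem}

\begin{proof}
The function $\Theta=5a^2-p_2(1-|x|)$ lies between $a^2$ and $5a^2$ within distance $h$ of $G_a$. By~\eqref{eq:p}, $A\Theta\le\rho\Theta-1/4$ on $G_a$. Let $\alpha=\sup_Gu/\Theta$. If $\alpha>\max(M/a^2,4f)$, then $\rho u\le\alpha\rho\Theta-(\alpha/4-f)$ on $G$, contrary to the definition of $\alpha$. This proves the bound. The same inequality for $\Theta$ shows that $\rho^{-1}\one_GA\one_G$ is a contraction in the norm $\sup_G|u|/\Theta$, which gives the last statement.
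\end{proof}

The final tool is the second variation of the classical problem,
\[
Q_*(f)=\int_B\bigl(|\nabla f|^2-\lambda_*f^2\bigr)+(d-1)\int_{\partial B}f^2\qquad(f\in H^1(B)).
\]

\begin{lem}\label{lem:gap}
There are $c_0>0$ and a nonzero, nonnegative, radially nonincreasing $\psi\in C_c^\infty(B)$ such that $Q_*(f)\ge c_0\|f\|_{H^1(B)}^2$ whenever $f$ is orthogonal in $L^2(B)$ to $\psi,\partial_1\psi,\dots,\partial_d\psi$.
\end{lem}

\begin{proof}
Consider $-\Delta$ with the Robin condition $\partial_rf+(d-1)f=0$, and separate variables by spherical harmonics. The functions $\partial_iU_*$ are eigenfunctions with eigenvalue $\lambda_*$, and their radial parts do not vanish on $(0,1]$. So $\lambda_*$ is the lowest eigenvalue of degree one, and all eigenvalues of higher degree are larger. A radial eigenfunction with eigenvalue $\mu\le\lambda_*$ is a multiple of $U_*(\sqrt{\mu/\lambda_*}\,x)$. It has no zero in $B$, and $\mu\ne\lambda_*$. Thus $Q_*$ has at most one negative direction, and its kernel is spanned by the $\partial_iU_*$.

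The positive function $Y=U_*-x\cdot\nabla U_*$ satisfies the Robin condition and $(-\Delta-\lambda_*)Y=-2\lambda_*U_*$. Hence $Q_*(Y)<0$, and $U_*^\perp$ is the $Q_*$-orthogonal complement of $Y$. It follows that $Q_*(f)>0$ for every $f\ne0$ orthogonal to $U_*$ and to all $\partial_iU_*$.

Take admissible functions $\psi_n\to U_*$ in $H^1$. If the lemma were false, there would be unit vectors $f_n\in H^1(B)$, orthogonal to $\psi_n$ and to all $\partial_i\psi_n$, with $Q_*(f_n)\le1/n$. Any weak limit $f$ is orthogonal to $U_*$ and the $\partial_iU_*$ and has $Q_*(f)\le0$, so $f=0$. Then $f_n\to0$ in $L^2$, and $Q_*(f_n)\le1/n$ forces $\nabla f_n\to0$, a contradiction.
\end{proof}

\section{Main Results}\label{sec:main}

In Sections~\ref{sec:perron}--\ref{sec:stab} we work with an $h$-pair with $h$ small, and $\rho(\Omega)$ refers to the operator $A+K$. We put $\rho=\rho(B)$ and $\lambda=W-\rho$. Testing with $U_*$ shows that $\lambda\le\lambda_*$.

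\subsection{The Perron function of the ball}\label{sec:perron}

The compression of $A+K$ to $L^2(B)$ is compact, preserves positivity and commutes with rotations. So it has a nonnegative radial eigenfunction $U$ with eigenvalue $\rho$ and $\|U\|=1$. Put $F=KU$. Since $\rho U=AU+F$ in $B$, the function $U$ is $C^1$ on $\overline B$. We extend it by zero outside $\overline B$, so that
\begin{equation}\label{eq:U}
(L-\lambda)U=F\quad\text{on }\overline B.
\end{equation}
Write $U(x)=H(1-|x|)$ and $\tau=H(0)$. Let $g(x)=H'(1-|x|)$ on $\overline B$ and $g=0$ elsewhere. The distributional gradient of $U$ is $-\hat x$ times the measure $g\,dx+\tau\,dS|_{\partial B}$. Differentiate~\eqref{eq:U}, take the inner product with $-\hat x$, and discard the nonnegative boundary term. This gives
\begin{equation}\label{eq:g}
\rho g(x)\ge\int\tilde\jmath(x,y)g(y)\,dy-|\nabla F(x)|\quad(x\in G_{a_0}),\qquad\tilde\jmath(x,y)=j(x-y)\,\hat x\cdot\hat y.
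\end{equation}
For these $x$ we have $0\le\tilde\jmath(x,y)\le j(x-y)$. Since $1-\hat x\cdot\hat y\le C|x-y|^2$, we also have $\int(j(x-y)-\tilde\jmath(x,y))\,dy\le C$.

For the tail in case (a) we use the following bound: every rotation-invariant measure $\phi\ge0$ satisfies
\begin{equation}\label{eq:tail}
K\phi(x)\le\frac{Ch^2}{|x|}\int\frac{d\phi(y)}{|y|}.
\end{equation}
Indeed, the density of $\sigma_r*\sigma_s$ at $x$ is $C(1-u^2)^{(d-3)/2}/(rs|x|^{d-2})$, where $|x|^2=r^2+s^2+2rsu$ and $|u|<1$. Since $s\sqrt{1-u^2}\le|x|$ and $d\ge3$, this density is at most $C/(r|x|s^{d-2})$. Integrating over $r$ and over $s\ge h/4$ gives~\eqref{eq:tail}.

\begin{lem}\label{lem:U}
The following hold as $h\to0$.
\begin{enumerate}
\item $\lambda\to\lambda_*$, $U\to U_*$ in $L^2$, and $U$ is bounded in $H^1_{\rm loc}(B)$.
\item $F$ and $\nabla F$ tend to $0$ uniformly on $\{|x|\ge1/2\}$.
\item $H\to H_*$ in $C^1$ on compact subintervals of $(0,a_0)$.
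\item For each fixed $r<1$, we have $U\ge c$ on $B_r$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $E(U)=\lambda+\ip{U}{KU}\le\lambda_*+h$, so Lemma~\ref{lem:compact}(1) gives $U\to U_*$ and $\lambda\to\lambda_*$. The function $F$ is bounded in $H^1(B)$. This is clear in case (b), and in case (a) it follows from $|\hat\sigma(\eta)|\le C/|\eta|$. Lemma~\ref{lem:interior} completes (1).

Let $\eta=\sup_{|x|\ge1/2}|\nabla F|$, which is finite, and fix open annuli $G'\Subset G\Subset G_{a_0}\cap B$. For small $h$ we may differentiate~\eqref{eq:U} in $G$, and we get $(L-\lambda)\partial_iU=\partial_iF$ there. By Lemma~\ref{lem:max} this equation has a solution $u'$ that vanishes outside $G$ and satisfies $|u'|\le C\eta$. The difference $\partial_iU-u'$ solves the homogeneous equation in $G$, so Lemma~\ref{lem:interior} and (1) give
\begin{equation}\label{eq:split}
\|\partial_iU-u'\|_{C^1(G')}\le C(1+\eta).
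\end{equation}

Statement (2) is immediate in case (b). In case (a) let $a=a_0/2$. By~\eqref{eq:split}, $|g|\le C(1+\eta)$ on the rim of $G_a$. Lemma~\ref{lem:max}, applied to $-g$, and~\eqref{eq:g} then give $g\ge-C(1+\eta)$ on $G_a$. Consequently
\[
\tau+\int_0^a|H'|\le H(a)+C(1+\eta)\le C(1+\eta).
\]
Also $\int_{B_{1-a}}|\nabla U|/|y|\le C$ by (1), because $d\ge3$. Apply~\eqref{eq:tail} to the total variation of the distributional gradient of $U$. We obtain $\eta\le Ch^2(1+\eta)$, so $\eta\to0$. Applying~\eqref{eq:tail} to $U$ itself gives $F\to0$.

Since $\eta\to0$, statement (3) follows from~\eqref{eq:split}, (1) and the Arzel\`a--Ascoli theorem. For (4) we may assume $r>1-a_0$, so that $U\ge c$ on $\{r\le|x|\le r+h\}$ by (3). Among the minimum points of $U$ on $\overline B_{r+h}$ choose $x$ with $|x|$ largest. If $|x|<r$, then $LU(x)\ge0$ forces $U(x+z)=U(x)$ for all $z$ in the support of $j$, which contradicts the choice of $x$.
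\end{proof}

The limit $H_*$ says nothing about $H$ within a few steps of the boundary, where $H$ depends strongly on the kernel. The next lemma gives the two properties that we need there.

\begin{lem}\label{lem:profile}
There are constants $a_1\in(0,a_0/4]$ and $c_1,C>0$, depending only on $d$, such that the following hold.
\begin{enumerate}
\item For each fixed $a\in(0,a_1]$ and small $h$, we have $H'(s)\ge\frac{c_1}a(H(s)+s)$ on $[0,a]$. In particular $H$ is nondecreasing on $(-\infty,a_1]$, and $\tau>0$.
\item For small $h$, all $s\in[0,a_1/2]$ and all $r,r'\ge1/2$,
\[
|\LL_rH(s)-\LL_{r'}H(s)|\le C\Bigl|\frac1r-\frac1{r'}\Bigr|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) In this part $C$ does not depend on $a$. On the rim of $G_a$ we have $U\le4\gamma a$ and $g\ge\gamma/2$, by Lemma~\ref{lem:U}(3). Lemma~\ref{lem:max} gives $U\le Ca$ on $G_a$. Put
\[
\Phi(x)=\bigl(H+p_1+(4d+6)p_2\bigr)(1-|x|).
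\]
Then $0\le\Phi\le Ca$ on $G_a$ and on its rim. By~\eqref{eq:p} and~\eqref{eq:U}, $A\Phi-\rho\Phi\ge2$ on $G_a$. Hence $\int\tilde\jmath\,\Phi-\rho\Phi\ge2-Ca\ge1$ on $G_a$, provided $a_1$ is small. Choose $\beta=c_1/a$ so that $\beta\Phi\le\gamma/2$ on the rim. The function $\beta\Phi-g$ is nonpositive on the rim and vanishes outside $\overline B$. Since $|\nabla F|\le\beta$ for small $h$, \eqref{eq:g} shows that it satisfies the hypothesis of Lemma~\ref{lem:max} with $M=f=0$. Thus $g\ge\beta\Phi$ on $G_a$. Finally $\rho\tau\ge AU(e_1)>0$.

(2) We first bound the increments of $H$. For $0<\ell\le h$ let $u=U(\cdot+\ell e_1)-U$ and $G=\{x\in G_{a_1}:x+\ell e_1\in\overline B\}$. On $G$ we have $(L-\lambda)u\le\ell$. At the points outside $G$ within distance $h$ of it, there are three cases: $u\le0$ if $x+\ell e_1\notin\overline B$; $u\le H(\ell)$ if $x\notin\overline B$; and $u\le C\ell$ on the rim. By Lemma~\ref{lem:max},
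\begin{equation}\label{eq:incr}
H(s+\ell)-H(s)\le5H(\ell)+C\ell\qquad(s<a_1).
\end{equation}
Next, integrating~\eqref{eq:U} over $B$ gives
\[
\int j(z)\int_{\{x\in B:\,x+z\notin B\}}U(x)\,dx\,dz=\int_B(\lambda U+F)\le C.
\]
The inner domain contains all $x$ with $|z|/4\le1-|x|\le|z|/2$ and $\hat x\cdot\hat z\ge3/4$, and these form a set of measure at least $c|z|$. Therefore $\int|z|H(|z|/4)j(z)\,dz\le C$. Applying~\eqref{eq:incr} eight times with $\ell=|z|/4$, we conclude that
\begin{equation}\label{eq:window}
\int|z|\bigl(H(s+|z|)-H(s-|z|)\bigr)j(z)\,dz\le C\qquad(s\le a_1/2).
\end{equation}

Now fix $\ell\le h$ and put $P_r(q)=\sigma_\ell(\{z:D_r(z)\le q\})$. Then
\[
\int H(s-D_r(z))\,d\sigma_\ell(z)=\int P_r(s-s')\,dH(s').
\]
For $|q|\ge\ell$ the value $P_r(q)$ is $0$ or $1$, whatever $r$ is. For $q=p\ell$ with $|p|<1$, the condition $D_r(z)\le q$ is equivalent to
\[
z_1/\ell\le u_\epsilon:=p-\epsilon(1-p^2),\qquad\epsilon=\ell/(2r)\le1/4.
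\]
The density of $z_1/\ell$ under $\sigma_\ell$ is at most $C(1-u^2)^{-1/2}$, and $1-u_\epsilon^2\ge(1-p^2)/2$. So the derivative of $P_r(q)$ with respect to $\epsilon$ is bounded, and $|P_r(q)-P_{r'}(q)|\le C\ell\,|1/r-1/r'|$. The spherical means for $r$ and for $r'$ thus differ by at most
\[
C\ell\,|1/r-1/r'|\,\bigl(H(s+\ell)-H(s-\ell)\bigr).
\]
Integrating against $j$ and using~\eqref{eq:window} proves (2).
\end{proof}

\subsection{The calibration}\label{sec:cal}

Let $\theta\in(0,1/2]$ be a parameter, to be fixed in Section~\ref{sec:stab}. For $t\ge-1/4$ put $\bar t=\min(t,1)$, and define the \emph{leaf}
\[
U_t(x)=(1-\theta\bar t)H(s)-\kappa\bar t\,p_2(s),\qquad s=1+t-|x|.
\]
We call $s$ the \emph{depth} of $x$ in the leaf $U_t$. Note that $U_0=U$. If $|x|\ge1/2$ and $0\le s\le a_1/2$, then~\eqref{eq:U} at the point $x'=(1-s)\hat x$ gives
\begin{align*}
(L-\lambda)U_t(x)-F(x)={}&(1-\theta\bar t)\bigl(\LL_{|x|}H(s)-\LL_{1-s}H(s)\bigr)\\
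&+\bigl((1-\theta\bar t)F(x')-F(x)\bigr)-\kappa\bar t\,\LL_{|x|}p_2(s).
\end{align*}
By Lemmas~\ref{lem:profile}(2) and~\ref{lem:U}(2), the first two terms are bounded by $C|\bar t|$. In view of~\eqref{eq:p}, we can fix $\kappa=\kappa(d)\ge1$ so that
\begin{equation}\label{eq:sign}
\operatorname{sign}(t)\bigl((L-\lambda)U_t(x)-F(x)\bigr)\ge|\bar t|\qquad(|x|\ge\tfrac12,\ 0\le s\le a_1/2).
\end{equation}
Next fix $a\le a_1/2$ with $c_1/a\ge12\kappa$. For fixed $x$ and $t\ne1$, the derivative $\partial_tU_t(x)$ differs from $(1-\theta\bar t)H'(s)$ by at most $3\kappa(H(s)+s)$. So Lemma~\ref{lem:profile}(1) gives
\begin{equation}\label{eq:mono}
0<\tfrac14H'(s)\le\partial_tU_t(x)\le2H'(s)\qquad(0<s\le a).
\end{equation}
Thus $t\mapsto U_t(x)$ vanishes for $t<|x|-1$, jumps at $t=|x|-1$ to the value
\[
\tau(x)=\bigl(1-\theta\min(|x|-1,1)\bigr)\tau,
\]
and then increases strictly and continuously as long as $s\le a$. In particular $U_t(x)\ge H(s)/4$.

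Put $y_0=\gamma a/20$, and let $\delta\in(0,a/320]$ be a second parameter. We assume $h<\delta$. By Lemma~\ref{lem:U}(3), $H(a/2)\ge\gamma a/4$ and $H(4\delta)\le y_0/2$. Hence $U_t(x)>y_0$ at depth $a/2$, while
\begin{equation}\label{eq:low}
\tau(x)\le y_0/2\quad\text{and}\quad U_t(x)\le y_0/2\qquad(|x|>1-3\delta,\ t\le\delta).
\end{equation}
The leaves, with their vertical jumps, therefore foliate the slab
\[
\Sigma=\{X=(x,y):\ |x|>1-3\delta,\ 0<y\le y_0\}.
\]
For $X\in\Sigma$ let $t(X)$ be the unique $t\ge|x|-1$ for which $U_t(x)=\max(y,\tau(x))$ and the depth of $x$ is less than $a/2$. Every level set of $t(\cdot)$ has measure zero.

Define
\[
\Lambda=\rho\tau^2,\qquad Q(v)=E(v)-\lambda\|v\|^2,\qquad J(v)=Q(v)-2\ip Fv+\Lambda|\{v>0\}|.
\]
Call a function $u\ge0$ \emph{admissible} if $|\{u>0\}|<\infty$, $u=U$ on $B_{1-2\delta}$, and $u\le y_0$ outside $B_{1-2\delta}$. For such $u$ let $S_u=\{X\in\Sigma:y<u(x)\}$. Up to a null set, $S_U=\{t(X)<0\}$. Put
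\begin{gather*}
\BB(u)=\int_{\{u>0\}\triangle B}\min\bigl(\bigl||x|-1\bigr|,1\bigr)\,dx,\qquad\MM(u)=\int_{S_u\triangle S_U}\min(|t(X)|,1)\,dX,\\
\DD(u)=2\int_{S_u}\int_{\Sigma\setminus S_u}j(x-x')\,\one_{\{t(X')<t(X)\}}\,dX'\,dX.
\end{gather*}

\begin{prop}\label{prop:cal}
For small $h$, every admissible $u$ satisfies
\[
J(u)-J(U)\ge\Lambda\theta\,\BB(u)+2\MM(u)+\DD(u).
\]
Moreover $c\le\Lambda\le C$.
\end{prop}

\begin{proof}
Let $\iota=\one_{S_u}-\one_{S_U}$ and $w=u-U$, so that $w(x)=\int\iota(x,y)\,dy$. We abbreviate $t=t(X)$ and $t'=t(X')$. The function $\iota$ is integrable, it vanishes for $|x|<1-2\delta$, and it has the sign of $t$ wherever it is nonzero. For every number $z\ge0$,
\[
\rho z^2+\rho\tau(x)^2\one_{\{z>0\}}\ge\int_0^z2\rho\max(y,\tau(x))\,dy,
\]
with equality if $z=0$ or $z\ge\tau(x)$. In particular equality holds for $z=U(x)$. Furthermore $\Lambda-\rho\tau(x)^2$ has the sign of $|x|-1$, and its modulus is at least $\Lambda\theta\min(||x|-1|,1)$. Since $Q(v)=\rho\|v\|^2-\ip v{Av}$, we obtain
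\begin{equation}\label{eq:cal1}
J(u)-J(U)\ge\Lambda\theta\,\BB(u)+2\int_\Sigma\iota(X)\bigl(\rho U_t(x)-F(x)\bigr)dX-2\ip w{AU}-\ip w{Aw}.
\end{equation}
For $X$ with $\iota(X)\ne0$ we have
\[
\int_\Sigma j(x-x')\one_{\{t'<t\}}\,dX'=A\bigl(\min(U_t,y_0)\bigr)(x).
\]
The right side is at most $AU_t(x)$, and by~\eqref{eq:low} it equals $AU_t(x)$ if $t\le0$. So~\eqref{eq:sign} gives
\[
\iota(X)\bigl(\rho U_t(x)-F(x)\bigr)\ge|\iota(X)|\,|\bar t|+\iota(X)\int_\Sigma j(x-x')\one_{\{t'<t\}}\,dX'.
\]
Hence the last three terms of~\eqref{eq:cal1} are together at least
\[
2\MM(u)+2\iint_{\Sigma\times\Sigma}j(x-x')\,\iota(X)\bigl[\one_{\{t'<t\}}-\one_{\{t'<0\}}-\iota(X')\one_{\{t'<t\}}\bigr]\,dX'\,dX.
\]
In the part of the integral where $t'>t$, exchange $X$ and $X'$. Write $\alpha,\alpha'$ for the values of $\one_{S_u}$, and $e,e'$ for the values of $\one_{S_U}$, at $X$ and $X'$. When $t'<t$ we have $ee'=e$, and the combined integrand is $j(x-x')$ times
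\[
(\alpha-e)(1-\alpha')-(\alpha'-e')e=\alpha(1-\alpha').
\]
The double integral, with its factor $2$, is therefore $\DD(u)$. This proves the inequality.

In particular $J(u)\ge J(U)$ for all admissible $u$. First take $u=\chi U$, where $\chi\in C_c^\infty(B_{1-\delta})$, $0\le\chi\le1$, and $\chi=1$ on $B_{1-2\delta}$. By Lemma~\ref{lem:U}(1) we get $\Lambda|B\setminus B_{1-\delta}|\le C$. Next take $u=U+\epsilon\zeta$, where $\zeta\ge0$ is smooth, is supported in $\{1-\delta<|x|<2\}$, and equals $1$ near $\partial B$. By Green's formula,
\[
\ip U{(L-\lambda)\zeta}-\ip F\zeta\to\ip{U_*}{(-\Delta-\lambda_*)\zeta}=-\gamma|\partial B|.
\]
Thus $0\le-\epsilon\gamma|\partial B|+C\epsilon^2+C\Lambda$, and a small fixed $\epsilon$ gives $\Lambda\ge c$.
\end{proof}

\subsection{Stability of the ball}\label{sec:stab}

Let $\psi$ and $c_0$ be as in Lemma~\ref{lem:gap}. The speed of the leaves at $t=0$ tends to
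\[
\Gamma(x)=H_*'(s)-\theta H_*(s)-\kappa s^2,\qquad s=1-|x|.
\]
For small $\delta$ we have $\Gamma\ge\gamma/4$ and $|\Delta\Gamma/\Gamma|\le C_2$ on $G_{3\delta}$, where $C_2$ depends only on $d$. Since $H_*''(0)=(d-1)\gamma$, we have $-\partial_r\Gamma/\Gamma=d-1-\theta$ on $\partial B$. By the trace inequality we can now fix $\theta$ and $\delta$, depending only on $d$, so small that
\begin{equation}\label{eq:choice}
\theta\int_{\partial B}f^2+(C_2+\lambda_*)\int_{G_{2\delta}}f^2\le\frac{c_0}2\|f\|_{H^1(B)}^2\qquad(f\in H^1(B)).
\end{equation}

\begin{prop}\label{prop:local}
There is $\epsilon>0$ such that the following holds for $h\le\epsilon$. Let $v\ge0$ satisfy $|\{v>0\}|\le|B|$ and $\|v-U\|\le\epsilon$, and let $v-U$ be orthogonal to $\psi,\partial_1\psi,\dots,\partial_d\psi$. Then
\begin{equation}\label{eq:local}
\rho\|v\|^2-\ip v{(A+K)v}\ge\Lambda\bigl(|B|-|\{v>0\}|\bigr)+\Lambda\theta\int_{\{v>0\}\setminus B}\min(|x|-1,1)\,dx.
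\end{equation}
\end{prop}

\begin{proof}
Suppose that~\eqref{eq:local} fails along a sequence with $h\to0$ and $\|w\|\to0$, where $w=v-U$. All limits below are taken along subsequences of it. Put $N=\|w\|_{L^2(B_{1-\delta/2})}$. Since $Q(U)=\ip FU$,
\begin{equation}\label{eq:deficit}
\rho\|v\|^2-\ip v{(A+K)v}-\Lambda\bigl(|B|-|\{v>0\}|\bigr)=J(v)-J(U)-\ip w{Kw}.
\end{equation}

\emph{Step 1: separating the boundary from the interior.} Choose smooth functions $\chi_1,\chi_2\ge0$ with $\chi_1^2+\chi_2^2=1$, with $\chi_1=0$ on $B_{1-2\delta}$, and with $\chi_2=0$ outside $B_{1-\delta}$. The IMS localization formula, which is checked by expanding the squares, reads $Q(w)=Q(\chi_1w)+Q(\chi_2w)-I$, where
\[
I=\frac12\iint j(x-y)w(x)w(y)\sum_{i=1}^2(\chi_i(x)-\chi_i(y))^2\,dx\,dy.
\]
Put $u_1=U+\chi_1w\ge0$ and $Z=\{v=0\}\cap B_{1-\delta}$. We have
\[
J(v)-J(U)=Q(w)+2\ip{(L-\lambda)U-F}w+\Lambda\bigl(|\{v>0\}|-|B|\bigr),
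\]
and the same formula holds for $u_1$ with $\chi_1w$ in place of $w$. By~\eqref{eq:U} the linear terms agree. Also $\{u_1>0\}\subseteq\{v>0\}\cup Z$. Hence
\begin{equation}\label{eq:step1}
J(v)-J(U)\ge J(u_1)-J(U)+Q(\chi_2w)-I-\Lambda|Z|.
\end{equation}
Here $|I|\le CN^2$. By Lemma~\ref{lem:U}(4), $|Z|\le C\int_Zw^2\le CN^2$.

\emph{Step 2: truncation.} Let $q=(u_1-y_0)_+$ outside $B_{1-2\delta}$ and $q=0$ on $B_{1-2\delta}$. Put $u=u_1-q$ and $Y=\{q>0\}$. Then $u$ is admissible, $\{u>0\}=\{u_1>0\}$, and $\{u>0\}\setminus B=\{v>0\}\setminus B$. We write $\BB,\MM,\DD$ for $\BB(u),\MM(u),\DD(u)$.

By~\eqref{eq:low}, $w>y_0/2$ on $Y$, so $|Y|\to0$. By~\eqref{eq:small}, $Q(q)\ge2P\|q\|^2$ with $P\to\infty$. At a point of $Y$ we have $u=y_0$, and $u\le y_0$ within distance $h$ of that point, so $Lu\ge0$ on $Y$. Therefore
\[
J(u_1)-J(u)=Q(q)+2\ip{(L-\lambda)u-F}q\ge2P\|q\|^2-C|Y|^{1/2}\|q\|\ge P\|q\|^2-\frac CP|Y|.
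\]
Again by~\eqref{eq:low}, the set $Y\times(y_0/2,y_0)$ lies in $S_u\setminus S_U$, and $t(X)\ge\delta$ on it. So $|Y|\le C\MM$, and Proposition~\ref{prop:cal} gives
\begin{equation}\label{eq:step2}
J(u_1)-J(U)\ge\Lambda\theta\BB+\MM+\DD+P\|q\|^2.
\end{equation}

\emph{Step 3: the tail.} We claim that
\begin{equation}\label{eq:step3}
|\ip w{Kw}|\le o(1)\bigl(N^2+\MM+\|q\|^2\bigr).
\end{equation}
For $t>0$ let $\phi_t(x)$ be the length of $\{y:(x,y)\in\Sigma,\ |t(x,y)|\le t\}$. This is a radial function that is bounded by $y_0$ and vanishes on $B_{1/2}$. For $t\le1$ we have $\int\phi_t\le Ct$, because the jumps contribute at most $C\tau t$, and by~\eqref{eq:mono} the rest contributes at most $CH(a)t$.

Let $K'$ be $K$ or $K^2$. Then $K'\phi_t\le o(1)\,\bar t$ on $\{|x|\ge1/2\}$, uniformly in $t$. For $t>1$ this follows from $\int k\le h$. For $t\le1$ it follows from $\sup k\le h$ in case (b), and in case (a) from~\eqref{eq:tail} and the superharmonicity of $1/|x|$. Put $w'=u-U$. Ordering each pair $X,X'\in S_u\triangle S_U$ so that $|t(X')|\le|t(X)|$, we get
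\[
\ip{|w'|}{K'|w'|}\le2\int_{S_u\triangle S_U}K'\phi_{|t(X)|}(x)\,dX\le o(1)\,\MM.
\]
Thus $|\ip{w'}{Kw'}|+\|Kw'\|^2\le o(1)\MM$. Finally $w-w'=q+(1-\chi_1)w$ has norm at most $\|q\|+N$, and $\|K\|\le h$. This proves~\eqref{eq:step3}.

\emph{Step 4: compactness.} Since~\eqref{eq:local} fails, \eqref{eq:deficit}--\eqref{eq:step3} imply
\begin{equation}\label{eq:neg}
\tfrac12\MM+\DD+\tfrac12P\|q\|^2+Q(\chi_2w)-I-\Lambda|Z|<o(1)N^2.
\end{equation}
It follows that $N>0$, that $\MM+\DD+E(\chi_2w)\le CN^2$, and that $\|q\|=o(N)$. We may assume that $\DD/N^2$ converges. By Lemma~\ref{lem:compact}(1), $\chi_2w/N$ converges in $L^2$ to some $f_2\in H_0^1(B)$.

Next we treat $\chi_1w=u-U+q$. For $x\in G_{3\delta}$ let $T(x)=t(x,u(x))$ if $u(x)>0$, and let $T(x)=|x|-1$ otherwise. For small $\eta>0$ put
\[
O_\eta=\{1-3\delta<|x|<1-2\eta\},\qquad T_\eta=\max(-\eta,\min(T,\eta)).
\]
Let $x\in O_\eta$ and $|t|<\eta$. Then the depth of $x$ in $U_t$ lies in $[\eta,4\delta]$. By~\eqref{eq:low}, the point $(x,U_t(x))$ belongs to $\Sigma$. It lies in $S_u$ if $t<T_\eta(x)$, and outside $S_u$ if $t>T_\eta(x)$. By Lemma~\ref{lem:U}(3),
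\begin{equation}\label{eq:speed}
|\partial_tU_t(x)-\Gamma(x)|\le C_3|t|+o(1),
\end{equation}
where $C_3$ depends only on $d$. Put $\Gamma_\eta=\Gamma-2C_3\eta$, which is positive for small $\eta$. Substitute $y=U_t(x)$ and $y'=U_{t'}(x')$ in the definitions of $\MM$ and $\DD$. In $\DD$, keep only the pairs with $T_\eta(x')<t'<t<T_\eta(x)$. This gives
\[
\MM\ge c\int_{O_\eta}T_\eta^2,\qquad\DD\ge\frac12\iint_{O_\eta\times O_\eta}j(x-x')\Gamma_\eta(x)\Gamma_\eta(x')\bigl(T_\eta(x)-T_\eta(x')\bigr)^2\,dx\,dx'.
\]
By Lemma~\ref{lem:compact}(2), $T_\eta/N$ converges in $L^2_{\rm loc}(O_\eta)$ to a function $\phi$ with $\int_{O_\eta}\Gamma_\eta^2|\nabla\phi|^2\le\lim\DD/N^2$.

Since $N\to0$, we have $T_\eta\to0$ in measure. Where $|T_\eta|<\eta$ we have $u(x)=U_{T(x)}(x)$, so~\eqref{eq:speed} shows that $(u-U)/N\to\Gamma\phi$ in measure. The convergence also holds in $L^2_{\rm loc}(O_\eta)$, because $|u-U|\le C(\eta)|T_\eta|$ on $O_\eta$. In particular $\phi$ does not depend on $\eta$, and it vanishes on $B_{1-2\delta}$. Let $\eta\to0$ along a diagonal sequence. We find that $\chi_1w/N\to f_1=\Gamma\phi$ in $L^2_{\rm loc}(B)$, that $f_1\in H^1(B)$, and that
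\begin{equation}\label{eq:D}
\lim\frac{\DD}{N^2}\ge\int_{G_{3\delta}}\Gamma^2|\nabla\phi|^2=\int_B|\nabla f_1|^2+\int_{G_{2\delta}}\frac{\Delta\Gamma}\Gamma f_1^2+(d-1-\theta)\int_{\partial B}f_1^2.
\end{equation}
The equality is an integration by parts.

\emph{Step 5: conclusion.} We have shown that $w/N\to f=\chi_1f_1+\chi_2f_2\in H^1(B)$ in $L^2_{\rm loc}(B)$, and $f_i=\chi_if$. The limit has $\|f\|_{L^2(B_{1-\delta/2})}=1$, and it is orthogonal to $\psi$ and to all $\partial_i\psi$. The strong convergence gives
\[
\frac I{N^2}\to\int_B\bigl(|\nabla\chi_1|^2+|\nabla\chi_2|^2\bigr)f^2=\int_B\bigl(|\nabla f_1|^2+|\nabla f_2|^2-|\nabla f|^2\bigr).
\]
Since $|Z|\to0$, it also gives $|Z|/N^2\le C\int_Z(w/N)^2\to0$. Divide~\eqref{eq:neg} by $N^2$, and use~\eqref{eq:D}, Lemma~\ref{lem:compact}(1) and $f^2=f_1^2+f_2^2$. We obtain
\[
Q_*(f)\le\theta\int_{\partial B}f^2+(C_2+\lambda_*)\int_{G_{2\delta}}f^2.
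\]
By~\eqref{eq:choice} and Lemma~\ref{lem:gap} this forces $f=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:global}
There are $h_d,c>0$, depending only on $d$, such that for every $h$-pair with $h\le h_d$ and every measurable $\Omega$ with $|\Omega|=|B|$ we have $\rho(B)-\rho(\Omega)\ge c\,\As(\Omega)^2$.
\end{prop}

\begin{proof}
Otherwise there are $h$-pairs with $h\to0$, sets $\Omega_n$ of measure $|B|$, and unit vectors $v_n\ge0$ vanishing outside $\Omega_n$, such that
\begin{equation}\label{eq:contra}
\rho\|v_n\|^2-\ip{v_n}{(A+K)v_n}<\tfrac1n\As(\Omega_n)^2\|v_n\|^2.
\end{equation}
Then $\limsup E(v_n)\le\lambda_*$. By Lemma~\ref{lem:compact}(3) we may assume that $v_n\to U_*$ in $L^2$.

The smooth functions $x\mapsto\ip{v_n(\cdot+x)}\psi$ vanish at infinity and converge uniformly to $x\mapsto\ip{U_*(\cdot+x)}\psi$. The limit attains its maximum only at $0$, because $\psi$ is radially nonincreasing and $U_*$ is strictly radially decreasing in $B$. Translating $v_n$ and $\Omega_n$ by a maximum point, we therefore keep $v_n\to U_*$ and gain $\ip{v_n}{\partial_i\psi}=0=\ip U{\partial_i\psi}$. Multiplying $v_n$ by a factor that tends to $1$, we also arrange that $\ip{v_n-U}\psi=0$.

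Now Proposition~\ref{prop:local} applies. A set $Y\subseteq\R^d\setminus B$ with $|Y|\le|B|$ satisfies $\int_Y\min(|x|-1,1)\,dx\ge c|Y|^2$, since the integral is smallest for a shell adjacent to $B$. As $\Lambda\ge c$, the left side of~\eqref{eq:contra} is at least
\[
c\,|\Omega_n\setminus\{v_n>0\}|+c\,|\{v_n>0\}\setminus B|^2\ge c\,|\Omega_n\setminus B|^2\ge c\,\As(\Omega_n)^2.
\]
This contradicts~\eqref{eq:contra} for large $n$.
\end{proof}

\subsection{General weights}

Every weight can be approximated by smooth ones. Restrict $\omega$ to a large compact subset of $(0,\infty)$, and average its dilates, with factors close to $1$, against a smooth probability density. The resulting operator is convolution with a radial function in $C_c^\infty(\R^d\setminus\{0\})$. Since $\hat\sigma$ is continuous and vanishes at infinity, $\sup_\eta|\hat\sigma((1+\epsilon)\eta)-\hat\sigma(\eta)|\to0$ as $\epsilon\to0$. So these operators converge to $A_\omega$ in norm, and all spectral radii converge.

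\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $h=h_d$ and $R_d=2/h$. Divide all lengths by $R$ and multiply the weight by $2dR^2/V$. The new weight is concentrated on $(0,h/2]$ and has second moment $2d$. Its smooth approximations, multiplied by factors tending to $1$, give $h$-pairs $(j,0)$. Apply Proposition~\ref{prop:global}, pass to the limit, and undo the scaling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Put $h=h_d$, and fix a smooth $\chi\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,h/3]$ and vanishes on $[h/2,\infty)$. Split $\omega=\omega_1+\omega_2$, where $d\omega_1=\chi(s/R)\,d\omega$. The second moment $V_1$ of $\omega_1$ tends to $V$ as $R\to\infty$. Divide lengths by $R$ and multiply the weight by $2dR^2/V_1$. Then $\omega_1$ becomes a weight as in the previous proof, while $\omega_2$ becomes a measure on $[h/3,\infty)$ whose mass is at most
\[
\frac{18d}{h^2V_1}\int_{[hR/3,\infty)}s^2\,d\omega(s),
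\]
which tends to $0$. If $d\ge3$ and $R$ is large, smoothing both parts gives $h$-pairs of type (a).

If $d=2$, let $j_\infty$ be the density in the hypothesis. It is integrable at infinity and its gradient is $o(|z|^{-5})$, so $j_\infty(z)=o(|z|^{-4})$. The rescaled tail has the kernel
\[
k(z)=4V_1^{-1}R^4\,(1-\chi(|z|))\,j_\infty(Rz),
\]
and $k$ and $\nabla k$ tend to $0$ uniformly. So for large $R$, smoothing $\omega_1$ gives $h$-pairs of type (b). In both cases Proposition~\ref{prop:global} gives~\eqref{eq:main} with $V_1\ge V/2$ in place of $V$. Halving $c_d$ completes the proof.
\end{proof}

\subsection{Weights for which large balls lose}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
(1) Let $\omega=\sum_nV_ns_n^{-2}\delta_{s_n}$, where $V_n=n^n$. Choose $s_n\uparrow\infty$ so fast that $V_n(1+\varphi(s_n))s_n^{-2}\le2^{-n}$. Then $\omega$ is finite and $\int\varphi\,d\omega<\infty$. Put $R_n=s_n/4$ and $W_n=\sum_{i<n}V_is_i^{-2}$. Distances $s_i$ with $i\ge n$ do not occur in $B_{R_n}$, so $\rho(B_{R_n})\le W_n$.

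Let $\Omega_n$ consist of two balls of half the volume of $B_{R_n}$, with centers at distance $s_n$. The sets $\Omega_n$ are dilates of one another. Let $u_n$ be the corresponding normalized dilates of a fixed nonnegative Lipschitz function that is positive exactly on the two open balls. Then $\ip{u_n}{\sigma_{s_n}*u_n}$ is a positive constant, and $\ip{u_n}{\sigma_s*u_n}\ge1-Cs^2/s_n^2$ for every $s$. Hence
\[
\rho(\Omega_n)\ge W_n+s_n^{-2}\Bigl(cV_n-C\sum_{i<n}V_i\Bigr)>W_n
\]
for large $n$.

(2) We first show that one atom can defeat one disc. Let $A$ be the adjacency operator of a weight with a smooth density of compact support in $(0,\infty)$. Let $R$ be large, let $\rho=\rho(B_R)$, and let $U$ be the Perron function of $B_R$. By Lemma~\ref{lem:profile}(1), its boundary value $\tau$ is positive. Add an atom of any mass $\epsilon>0$ at the distance $2R$. This does not change the spectral radius of $B_R$.

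For small $\eta>0$ put $Y=\{R+2\eta<|x|<R+3\eta\}$, and let $Y'=\{R-\eta'<|x|<R\}$ have the same area, so that $\eta'/\eta\to1$ as $\eta\to0$. The function $v=U+w$ with $w=\tau\one_Y-U\one_{Y'}$ is supported in $\Omega=(B_R\setminus Y')\cup Y$, and $|\Omega|=|B_R|$. The function $AU$ is Lipschitz and equals $\rho U$ on $\overline B_R$, and the kernel of $A$ is bounded. Therefore
\[
\ip v{Av}-\rho\|v\|^2=2\tau\int_YAU-\rho\tau^2|Y|-\rho\int_{Y'}U^2+\ip w{Aw}=O(\eta^2).
\]
On the other hand, the circle of radius $2R$ about a point of $Y$ enters $B_{R-2\eta}$. It therefore has an arc of length at least $c\sqrt\eta$ in $B_{R-\eta'}$ on which $v\ge\tau/2$. So $\epsilon\ip v{\sigma_{2R}*v}\ge c\,\epsilon\,\eta^{3/2}$, with $c$ independent of $\eta$. For small $\eta$ this term dominates, and $\rho(\Omega)>\rho(B_R)$ for the new weight. The strict inequality persists if the atom is replaced by a smooth density of the same mass on a short enough interval $[2R,2R+\eta'']$, with $\eta''\le1$.

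Now start from a smooth weight on $[1/2,1]$ of mass $\varphi(1)/2$, and repeat this construction. At the $n$-th step choose a large $R_n>R_{n-1}+2$, take $\epsilon=2^{-n-1}\varphi(2R_n+1)$, and obtain a set $\Omega_n\subseteq B_{R_n+1}$. The distances added later exceed the diameter of $B_{R_n+1}$, so they change neither $\rho(\Omega_n)$ nor $\rho(B_{R_n})$. The sum of all these weights has the required properties.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

Since the constants in Theorem~\ref{thm:main} do not depend on the weight, the theorem passes to limits. Fix $R=1$ and let $b\to0$. The inequality $E(u)\le\int|\nabla u|^2$ and Lemma~\ref{lem:U}(1) turn~\eqref{eq:main} into the quantitative Faber--Krahn inequality of~\cite{BDV}. The exponent $2$ is optimal there, so it cannot be lowered in Theorem~\ref{thm:main}.

The theorem also applies to lattices with long steps. Let $j\ge0$ be a nonzero continuous radial function supported in $\overline B$, and give the pair $x,y\in\Z^d$ the weight $n^{-d}j((x-y)/n)$. To a finite set $S\subseteq\Z^d$ associate the set $\Omega_S=n^{-1}(S+[0,1)^d)$. By the Schur test, the spectral radius of $S$ differs from $\rho(\Omega_S)$, computed for the kernel $j$, by a quantity that tends to $0$ as $n\to\infty$, uniformly in $S$. Fix $v>|B_{R_d}|$. Comparison with a discrete ball and~\eqref{eq:main} show that the extremal sets $S$ with $\lfloor vn^d\rfloor$ points satisfy $\As(\Omega_S)\to0$. In this regime the steps are comparable to the size of the set, so the problem does not reduce to the one for the Laplacian.

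Our argument uses compactness and gives no value for $R_d$. It would be interesting to find the exact radius beyond which the disc is extremal in the unit distance graph of the plane, and to describe the extremal sets of smaller area. Theorems~\ref{thm:var} and~\ref{thm:fail}(2) also leave open the weakest regularity of the tail under which large discs are extremal.

\end{document}
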